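\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\vE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Restriction of toral eigenfunctions]
{Restriction of toral eigenfunctions to curved surfaces:
a fourth moment proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\vp_\lambda$ be an eigenfunction of the Laplacian on a compact
Riemannian manifold, $-\Delta\vp_\lambda=\lambda^2\vp_\lambda$, and let
$\Sigma$ be a hypersurface. By a theorem of Burq, G\'erard and Tzvetkov
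\cite{BGT}, the ratio
$\|\vp_\lambda\|_{L^2(\Sigma)}/\|\vp_\lambda\|_2$ is $O(\lambda^{1/4})$,
and in general no more can be said. Flat tori $\TT^d=\R^d/\Z^d$ behave
much better. Bourgain and Rudnick \cite{BR1,BR} showed that for $d=2,3$
and $\Sigma$ real analytic with non-zero curvature, the ratio stays
between two positive constants as $\lambda\to\infty$. We give a short
proof of their theorem, which makes no use of analyticity.

\begin{main}
Let $d=2,3$ and let $\Sigma\subset\TT^d$ be a compact $C^\infty$
hypersurface whose Gauss--Kronecker curvature vanishes nowhere. Then
\begin{equation}\label{eq:main}
c\|\vp_\lambda\|_2\le\|\vp_\lambda\|_{L^2(\Sigma)}\le C\|\vp_\lambda\|_2
\end{equation}
for every eigenfunction with $\lambda>\lambda_0$, where $c,C,\lambda_0>0$
depend only on $\Sigma$.
\end{main}

The curvature may have either sign, and $\Sigma$ may have a boundary
across which it extends smoothly.

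The upper bound has been revisited recently. Demeter \cite{D} proved it
for a paraboloid in $\TT^4$ by decomposing according to the normal
component of the frequency, and remarked that this also simplifies the
upper bound in $\TT^3$. Gao, Zhang and Zhang \cite{GZZ} proved it for
smooth hypersurfaces with non-zero curvature in all dimensions. The
theorems of these papers do not include the lower bound. For $d=3$, the
only proof of the lower bound that we know is the original one, which
needs analyticity (see also the survey of results in \cite[\S1.2]{BGSZ}).
Here both bounds come from one estimate, Proposition~\ref{prop:off}.

We first restate the problem. Put $R=\lambda/2\pi$,
$\vE=\Z^d\cap RS^{d-1}$ and $e(z)=e^{2\pi iz}$, so that
$\vp_\lambda=\sum_{n\in\vE}a_ne(n\cdot x)$. It suffices to prove
\eqref{eq:main} with the surface measure replaced by a probability
measure $\mu$ having a smooth, compactly supported density on a small
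patch. Indeed, the surface measure dominates a multiple of one such
$\mu$, and is dominated by a finite combination of them. With
$\widehat\mu(\xi)=\int e(\xi\cdot x)\,d\mu$ we have
\[
\int|\vp_\lambda|^2\,d\mu=\sum_{m,n\in\vE}a_m\overline{a_n}\,K(m,n),
\qquad K(m,n)=\widehat\mu(m-n).
\]
So we must bound the eigenvalues of the Hermitian matrix $K$ from above
and below. Stationary phase gives
$\widehat\mu(\xi)\ll|\xi|^{-(d-1)/2}$, and consequently
\begin{equation}\label{eq:gap}
\theta:=1-\sup_{0\ne k\in\Z^d}|\widehat\mu(k)|>0,
\end{equation}
since $|\widehat\mu(k)|=1$ would force $|\widehat\mu(jk)|=1$ for all
$j\in\Z$.

For $d=2$ the argument of \cite{BR1} is already short, and we recall it.
By Lemma~\ref{lem:circle} below, $\#\vE\ll R^\ve$, and each point of
$\vE$ has at most one other point within distance $\frac12R^{1/3}$. The
entries of $K$ with $|m-n|\le\frac12R^{1/3}$ thus form diagonal blocks of
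size one or two, whose eigenvalues lie in $[\theta,2]$. The other entries
form a matrix of norm $O(R^{-1/6+\ve})$. This settles the case $d=2$.

From now on $d=3$ and $R$ is large. Let $K_L$ be the matrix obtained from
$K$ by replacing the entries with $|m-n|\le L$ by zero.

\begin{proposition}\label{prop:off}
There is $c_0>0$ such that $\|K_L\|\ll L^{-1/2}+R^{-c_0}$ for
$1\le L\le\sqrt R$.
\end{proposition}

As in \cite{BR}, entries with $|m-n|<R^{1-\eta}$ are controlled by
counting lattice points in caps. For the others, absolute values give
only $R^\ve$, and one needs cancellation in sums
\begin{equation}\label{eq:sum}
\sum_{x,y}a_xb_y\,e(R\psi(x-y)),
\end{equation}
where $\psi$ is the support function of $\Sigma$ and $x,y$ range over
roughly $R^{-1/2}$-separated subsets of $S^2$. This separation is
critical: for the phase $x\cdot y$ and the grid $R^{-1/2}\Z^2$, every
exponential would equal $1$. Bourgain and Rudnick prove by analytic
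continuation that their phase is not bilinear in any coordinates. They
then bring it to a normal form by a sequence of coordinate changes, and
reduce \eqref{eq:sum} to a one-dimensional model sum by averaging over
thin curved boxes.

We replace all of these steps. We confine $x$ to a cap slightly larger
than $R^{-1/2}$, and take the fourth moment of the sum over $x$ with
respect to a \emph{continuous} variable $y$. Only near-parallelograms
$x_1,\dots,x_4$ matter, and van der Corput's lemma gives a saving for
most of them, provided that one explicit polynomial $J$ is not small.
That $J$ is not identically zero can be read off from its formula.

The rest of the plan is that of \cite{BR}, although the cap estimate now
takes a few lines and the form of Linnik's lemma that we need is proved
rather than quoted. Gaining a power at a critical exponent by counting
near-parallelograms is an idea familiar from Dyatlov and Zahl \cite{DZ}.
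We use only textbook results: the divisor bound, the count of ideals of
given norm in a quadratic field, Minkowski's convex body theorem,
stationary phase and van der Corput's lemma. Implied constants may depend
on $\mu$ and on the arbitrarily small number $\ve>0$.

\section{Lattice points on the sphere}

\subsection{Circles}
The first assertion below is Jarn\'ik's observation \cite{J}. For the
second, see \cite[Lemma 4]{HZ} and \cite[\S2.1]{D}.

\begin{lemma}\label{lem:circle}
Suppose a circle passes through three points of $\Z^3$ with mutual
distances at most $r$. Then its radius is at most $r^3/2$, and it
contains $O(r^\ve)$ points of $\Z^3$.
\end{lemma}

\begin{proof}
Translate the three points to $0,u,v$ and put $D=|u\times v|^2\ge1$. The
radius is $|u||v||u-v|/(2\sqrt D)\le r^3/2$. The centre $c$ lies in the
span of $u,v$ and satisfies $2c\cdot u=|u|^2$, $2c\cdot v=|v|^2$, so
$2Dc\in\Z^3$ by Cramer's rule. If $x$ is a lattice point on the circle,
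put $z=2D(x-c)$. The integers $X=z\cdot u$ and
$Y=z\cdot((u\times v)\times u)$ determine $x$, and
\[
DX^2+Y^2=4D^3|u|^2|c|^2=:N\ll r^{O(1)}.
\]
Thus $Y+X\sqrt{-D}$ is an integer of norm $N$ in an imaginary quadratic
field. There are at most six units, and $N$ has at least as many divisors
as there are ideals of norm $N$. Now apply the divisor bound.
\end{proof}

\subsection{Caps}
Let $\vE(m,r)=\{n\in\vE:|n-m|\le r\}$. We slice this set by rational
planes as in \cite{BR}, but choose the planes by the geometry of numbers,
as is done in \cite{ZZ,D}.

\begin{lemma}\label{lem:cap}
For $m\in\vE$ and $r\ge1$,
\[
\#\vE(m,r)\ll r^\ve\bigl(1+r(r/R)^{1/3}\bigr).
\]
In particular $\#\vE\ll R^{1+\ve}$. If $8r^4<R$, then $\vE(m,r)$ lies in
a plane.
\end{lemma}

\begin{proof}
Let $Q=(R/r)^{1/3}$. The cylinder centred at $0$ with axis $\R m$,
half-length $2Q^2$ and radius $1/Q$ has volume $4\pi>8$, so it contains a
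non-zero $a\in\Z^3$. For $n\in\vE(m,r)$, the component of $n-m$ along $m$
has length $|n-m|^2/2R$. Hence the integer $a\cdot(n-m)$ satisfies
\[
|a\cdot(n-m)|\le Q^2r^2/R+r/Q=2r(r/R)^{1/3}.
\]
It vanishes if $8r^4<R$. In general each of its values accounts for
$O(r^\ve)$ points, by Lemma~\ref{lem:circle}.
\end{proof}

\subsection{Close pairs}
The next bound is an averaged form of Linnik's basic lemma; see \cite{P}
and \cite[\S2]{BRS} for sharper statements. We prove it by the classical
method of counting Gram matrices.

\begin{lemma}\label{lem:pairs}
For $r\le R$, there are $O(r^2R^\ve)$ pairs $m,n\in\vE$ with
$0<|m-n|\le r$.
\end{lemma}

\begin{proof}
Put $E=R^2$. Write $n-m=kh$ with $k\ge1$ and $h\in\Z^3$ primitive, and
let $\ell=|h|^2$. Then $m\cdot h=-k\ell/2$, and $m,h$ are linearly
independent. It is enough to show that given $k,\ell$ there are
$O(R^\ve\gcd(\ell,E))$ pairs $(m,h)$, because
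\[
\sum_{k\ge1}\ \sum_{\ell\le r^2/k^2}\gcd(\ell,E)\ll r^2R^\ve .
\]

Complete $h$ to a basis $h,w,z$ of $\Z^3$ such that $m=\alpha h+gw$ with
$0\le\alpha<g$. The integers $\alpha,g$ and the Gram matrix of the basis
determine $(m,h)$ up to the $48$ isometries of $\Z^3$, so we count these
data.

Let $D$ be the Gram determinant of $h,w$. Then
$g^2D=E\ell-(k\ell/2)^2$, which leaves $O(R^\ve)$ choices for $g$. The
congruence $\alpha\ell\equiv m\cdot h\pmod g$ leaves at most
$\gcd(\ell,g)$ choices for $\alpha$, and $\gcd(\ell,g)$ divides $E$ since
$E\equiv\alpha^2\ell\pmod g$. These choices determine $h\cdot w$ and
$|w|^2$, that is, the Gram matrix of $\Gamma=\Z h+\Z w$.

The orthogonal projection $z'$ of $z$ to the plane of $\Gamma$ lies in
the dual lattice $\Gamma^*$, and $|z|^2=|z'|^2+1/D$ because $\Z^3$ has
covolume one. So $z'$ determines the rest of the Gram matrix. As we may
change $z$ by an element of $\Gamma$, it remains to count the classes
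$z'\in\Gamma^*/\Gamma$ with $|z'|^2\equiv-1/D\pmod1$. Any such class
generates $\Gamma^*/\Gamma$: this group has order $D$, and $jz'\in\Gamma$
implies $j|z'|^2\in\Z$, hence $D\mid j$. Given one such class, the others
are therefore of the form $jz'$ with $j^2\equiv1\pmod D$. There are
$O(R^\ve)$ such residues $j$.
\end{proof}

\section{The Fourier transform of the surface measure}

Lift the patch carrying $\mu$ to $\R^3$. We take it so small that the
Gauss map sends it diffeomorphically onto an open subset of a hemisphere.
Let $\Omega\subset S^2$ be the union of this set and its antipode. For
$\nu\in\Omega$ let $x(\nu)$ be the point of the patch with normal
$\pm\nu$, and define the support function on the cone over $\Omega$ by
\[
\psi(\xi)=\xi\cdot x(\xi/|\xi|).
\]
It is smooth and homogeneous of degree one, and
$\nabla\psi(\xi)=x(\xi/|\xi|)$. Hence the symmetric matrix
\[
H=D^2\psi(\nu)
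\]
annihilates $\nu$ and is invertible on $\nu^\perp$, where it is the
differential of $x(\nu)$. By stationary phase \cite[Theorem 7.7.14]{H},
there is $b\in C_c^\infty(\Omega)$ such that
\begin{equation}\label{eq:sp}
\widehat\mu(\xi)=\frac{b(\xi/|\xi|)}{|\xi|}\,e(\psi(\xi))+O(|\xi|^{-2}),
\qquad|\xi|\ge1,
\end{equation}
the main term being zero outside the cone. Fix a compact neighbourhood
$\Omega_0\subset\Omega$ of $\supp b$. All bounds below are uniform for
$\nu\in\Omega_0$.

\section{The phase function on the sphere}

For distinct $p,q\in S^2$ we write
\begin{equation}\label{eq:frame}
p-q=t\nu,\qquad t=|p-q|=2p\cdot\nu=-2q\cdot\nu,\qquad\omega=\nu\times p .
\end{equation}
The vector $\omega$ is tangent to $S^2$ at both $p$ and $q$. Suppose that
$\nu\in\Omega_0$. Let $H^{-1}$ be the inverse of $H$ on $\nu^\perp$,
extended by $H^{-1}\nu=0$. Define a scalar $h$ and a vector $W$ by
\[
h=\omega\cdot H\omega,\qquad W=D^3\psi(\nu)[\omega,\omega,\,\cdot\,],
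\]
and put
\begin{equation}\label{eq:J}
J(p,\nu)=4h^2\,p\cdot H^{-1}p+t^2\Bigl(D^4\psi(\nu)[\omega,\omega,\omega,\omega]
-W\cdot H^{-1}W+4h|\omega|^2\Bigr).
\end{equation}
This takes the place of the Wronskian in \cite{BR}. Up to normalization
it is a cross-curvature of $\psi(p-q)$, in the sense used in optimal
transport \cite{KM}, but we need only the following two lemmas.

\begin{lemma}\label{lem:G}
There are $\beta\in\R^3$ and $\gamma\in\R$, both $O(t^{-3})$, such that
$\beta\cdot q=|\omega|^2$ and the function
\[
G(z)=D^2\psi(z-q)[\omega,\omega]+\beta\cdot\nabla\psi(z-q)+\tfrac12\gamma|z|^2
\]
satisfies $\nabla G(p)=0$ and $D^2G(p)[\omega,\omega]=t^{-5}J(p,\nu)$.
\end{lemma}

\begin{proof}
By homogeneity, $D^j\psi(t\nu)=t^{1-j}D^j\psi(\nu)$ and $W\cdot\nu=-h$.
So $V=2hp+tW$ is orthogonal to $\nu$. Take
\[
\gamma=2ht^{-3},\qquad
\beta=-t^{-2}H^{-1}V-2t^{-3}\bigl(p\cdot H^{-1}V+t^2|\omega|^2\bigr)\nu .
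\]
Then $\beta\cdot q=|\omega|^2$ by \eqref{eq:frame}, and
\[
\nabla G(p)=t^{-2}W+t^{-1}H\beta+\gamma p=t^{-3}(tW-V+2hp)=0 .
\]
Abbreviating $\psi_4=D^4\psi(\nu)[\omega,\omega,\omega,\omega]$, we also
have
\begin{align*}
t^5D^2G(p)[\omega,\omega]&=t^2\psi_4+t^3\,W\cdot\beta+2ht^2|\omega|^2\\
&=t^2\psi_4+(2hp-tW)\cdot H^{-1}(2hp+tW)+4ht^2|\omega|^2,
\end{align*}
which is \eqref{eq:J}.
\end{proof}

If $P$ is a polynomial of degree $k$ in one variable with leading
coefficient $a$, then
\begin{equation}\label{eq:poly}
\operatorname{meas}\{u\in\R:|P(u)|\le\sigma\}\le2k(\sigma/|a|)^{1/k},
\end{equation}
since every such $u$ is within $(\sigma/|a|)^{1/k}$ of a complex root.

\begin{lemma}\label{lem:sub}
The set of $(p,q)\in S^2\times S^2$ with $\nu\in\Omega_0$ and
$|J(p,\nu)|\le\sigma$ has measure $O(\sigma^{1/6})$.
\end{lemma}

\begin{proof}
Fix $\nu\in\Omega_0$. With $t=2p\cdot\nu$ and $\omega=\nu\times p$,
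formula \eqref{eq:J} defines a homogeneous polynomial of degree six in
$p\in\R^3$. Let $p_*\perp\nu$ be a unit eigenvector of $H$. At $p=p_*$ we
have $t=0$, and $\omega$ is also a unit eigenvector in $\nu^\perp$, so
$|J(p_*,\nu)|\gg1$. This number is the leading coefficient of $J$ on
every line parallel to $p_*$. By \eqref{eq:poly}, the part of the unit
ball where $|J|\le\sigma$ has volume $O(\sigma^{1/6})$. By homogeneity,
the part of $S^2$ where $|J|\le\sigma$ has area $O(\sigma^{1/6})$. Now
integrate over $\nu$, and note that $q=p-2(p\cdot\nu)\nu$ is a uniformly
Lipschitz function of $\nu$ for fixed $p$.
\end{proof}

\section{Estimation of an oscillatory sum}

\subsection{Statement}
We use the parameters
\[
M=R^{1/60},\quad\rho=M^5R^{-1/2},\quad\delta=M^{-3},\quad
\tau=R^{-\eta},\quad s=\tau^2R^{-1/2},
\]
and write $U\lessapprox V$ for $U\ll\tau^{-C}V$, with $C$ an absolute
constant that does not depend on $\eta$. We fix $\eta>0$ so small that
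each of the finitely many factors $\tau^{-C}$ occurring in this section
and the next is at most $M^{1/8}$.

In the notation \eqref{eq:frame}, call a pair $(p,q)$ \emph{good} if
\[
t\ge\tau,\qquad\nu\in\supp b,\qquad|J(p,\nu)|\ge\tau^{72}.
\]

\begin{proposition}\label{prop:block}
Let $(p,q)$ be good. Let $A,B\subset S^2$ be $s$-separated sets, lying
within distance $\rho$ of $p$ and $\delta$ of $q$ respectively. If
$\sum_{x\in A}|a_x|^2=1$, then
\[
\sum_{y\in B}\Bigl|\sum_{x\in A}a_xe(R\psi(x-y))\Bigr|^2
\lessapprox M^{-1/4}R^2\rho^2\delta^2 .
\]
\end{proposition}

Since $\#A\lessapprox R\rho^2=M^{10}$ and $\#B\lessapprox R\delta^2$,
this improves the trivial bound by $M^{-1/4}$.

\subsection{An oscillatory integral}

\begin{lemma}\label{lem:vdc}
Let $f$ be a real $C^3$ function on a disc $\cD\subset\R^2$ with centre
$0$ and radius $r\le1/8$. Suppose that
$\Lambda:=|\nabla f(0)|+\|D^2f(0)\|\ge1$ and
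$r\|D^3f\|_\infty\le\Lambda/4$. Then $\int_\cD e(f)\ll r\Lambda^{-1/2}$.
\end{lemma}

\begin{proof}
If $\|D^2f(0)\|\ge\Lambda/2$, then $|\partial_v^2f|\ge\Lambda/4$ on $\cD$
for some unit vector $v$. By van der Corput's lemma
\cite[Ch.~VIII, \S1.2]{S}, the integral over each chord parallel to $v$
is $O(\Lambda^{-1/2})$. Otherwise $\|D^2f\|\le\Lambda$ and
$|\partial_vf|\ge\Lambda/4$ on $\cD$, where $v$ is the direction of
$\nabla f(0)$. One integration by parts then gives $O(\Lambda^{-1})$ on
each chord parallel to $v$.
\end{proof}

\subsection{The fourth moment}
Parametrize the sphere near $q$ by
\[
y(\zeta)=\zeta+\sqrt{1-|\zeta|^2}\,q,\qquad
\zeta\in\cD=\{\zeta\in q^\perp:|\zeta|\le2\delta\},
\]
and put $\Phi(z,\zeta)=\psi(z-y(\zeta))$. For $|z-p|\le3\rho$ and
$\zeta\in\cD$, the vector $z-y(\zeta)$ has length at least $\tau/2$ and
direction in $\Omega_0$. So the derivatives of $\Phi$ up to order six are
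$\lessapprox1$ there. Let
\[
F(\zeta)=\sum_{x\in A}a_xe(R\Phi(x,\zeta)).
\]

\begin{lemma}\label{lem:four}
$\int_\cD|F|^4\lessapprox\delta^2M^9$.
\end{lemma}

\begin{proof}
For $x_1,\dots,x_4\in A$ and a function $g$, write
$\square g=g(x_1)-g(x_2)+g(x_3)-g(x_4)$. Put
\[
f(\zeta)=R\,\square\Phi(\cdot,\zeta),\qquad I=\int_\cD e(f).
\]
Expand $|F|^4$ and use
$2|a_{x_1}a_{x_2}a_{x_3}a_{x_4}|\le|a_{x_1}a_{x_3}|^2+|a_{x_2}a_{x_4}|^2$.
Exchanging $(x_1,x_3)$ with $(x_2,x_4)$ does not change $|I|$, so it
suffices to prove that for fixed $x_1,x_3$,
\begin{equation}\label{eq:goal}
\sum_{x_2,x_4\in A}|I|\lessapprox\delta^2M^9 .
\end{equation}

\smallskip\noindent
(i) \emph{The derivatives of $f$.} With $G$ as in Lemma~\ref{lem:G}, put
\begin{gather*}
\kappa=x_1-x_2+x_3-x_4,\qquad Q(z)=D^2G(p)[x_1-z,x_3-z],\\
\Lambda=|\nabla f(0)|+\|D^2f(0)\|.
\end{gather*}
We claim that
\begin{equation}\label{eq:three}
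R|\kappa|\lessapprox\Lambda+M^{10},\qquad
\|D^3f\|_\infty\lessapprox\Lambda+M^{10},\qquad
R|Q(x_2)|\lessapprox\Lambda+1 .
\end{equation}
Since $x_4=(x_1+x_3-x_2)-\kappa$, Taylor's formula on the ball
$|z-p|\le3\rho$ gives
\begin{equation}\label{eq:taylor}
\square g=\kappa\cdot\nabla g(p)-D^2g(p)[x_1-x_2,x_3-x_2]
+O\bigl(\|g\|_{C^3}\,\rho(|\kappa|+\rho^2)\bigr).
\end{equation}

Let $\pi$ be the orthogonal projection onto $q^\perp$. Apply
\eqref{eq:taylor} to $g=|z|^2$, for which $\square g=0$, and to
$g=\nabla_\zeta\Phi(z,0)=-\pi\nabla\psi(z-q)$. This yields
\[
|\kappa\cdot p|+|\pi H\kappa|\lessapprox\Lambda/R+\rho|\kappa|+\rho^2 .
\]
The left side is $\gtrapprox|\kappa|$. Indeed, $H\kappa\perp\nu$ implies
$|\pi H\kappa|\ge|q\cdot\nu||H\kappa|=\frac t2|H\kappa|$, which controls
the component of $\kappa$ in $\nu^\perp$; and then $\kappa\cdot p$
controls the component along $\nu$, as $p\cdot\nu=t/2$. Absorbing the
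term $\rho|\kappa|$, we get the first bound in \eqref{eq:three}.

Applied to the third $\zeta$-derivatives of $\Phi$, \eqref{eq:taylor}
gives $\|D^3f\|_\infty\lessapprox R(|\kappa|+\rho^2)$, and the second
bound follows.

For the third, the chain rule and $\pi\beta=\beta-|\omega|^2q$ show that
\[
G(z)=D^2_\zeta\Phi(z,0)[\omega,\omega]-\pi\beta\cdot\nabla_\zeta\Phi(z,0)
+\tfrac12\gamma|z|^2 .
\]
Hence $R\,\square G=D^2f(0)[\omega,\omega]-\pi\beta\cdot\nabla f(0)$,
which is $\lessapprox\Lambda$ in modulus. Since $\nabla G(p)=0$, applying
\eqref{eq:taylor} to $G$ gives
\[
R|Q(x_2)|\lessapprox\Lambda+\rho R(|\kappa|+\rho^2)
\lessapprox\Lambda+\rho M^{10}\le\Lambda+1 .
\]
This proves \eqref{eq:three}.

If $\Lambda\gtrapprox M^8$, then
$\delta\|D^3f\|_\infty\lessapprox M^{-1}\Lambda$ by \eqref{eq:three}, so
Lemma~\ref{lem:vdc} applies:
\begin{equation}\label{eq:I}
\Lambda\gtrapprox M^8\quad\Longrightarrow\quad
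|I|\ll\delta\Lambda^{-1/2}=\delta^2M^3\Lambda^{-1/2}.
\end{equation}

\smallskip\noindent
(ii) \emph{Summation over $x_2$ and $x_4$.} If $|\kappa|\ge s/2$, then
$\Lambda\gtrapprox Rs\gtrapprox M^{30}$ by \eqref{eq:three}, so
$|I|\lessapprox\delta^2M^{-12}$. There are $\lessapprox M^{20}$ pairs
$(x_2,x_4)$, so these terms are acceptable in \eqref{eq:goal}.

In the remaining terms $|\kappa|<s/2$, and $x_2$ determines $x_4$ because
$A$ is $s$-separated. If $|Q(x_2)|\ge M^{-2}\rho^2=M^8/R$, then
$\Lambda\gtrapprox M^8$ by \eqref{eq:three}, so
$|I|\lessapprox\delta^2M^{-1}$. There are $\lessapprox M^{10}$ such
terms, which is again acceptable.

Finally, as $|I|\ll\delta^2$, it is enough to show that
$\lessapprox M^9$ points $x_2\in A$ have $|Q(x_2)|<M^{-2}\rho^2$. Project
these points to the tangent plane $p+p^\perp$, which moves them by at
most $\rho^2=o(s)$. The discs of radius $s/3$ about the projections are
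disjoint and lie within $2\rho$ of $p$. On these discs
\[
|Q|\lessapprox M^{-2}\rho^2+\rho s\ll M^{-2}\rho^2 .
\]
The vector $\omega$ is parallel to the tangent plane. On each line
parallel to $\omega$, the function $Q$ is a quadratic polynomial in arc
length with leading coefficient $J(p,\nu)/(t^5|\omega|^2)$, by
Lemma~\ref{lem:G}. This is $\gtrapprox1$ in modulus because $(p,q)$ is
good (in particular $\omega\neq0$). By \eqref{eq:poly}, the discs have
total area $\lessapprox\rho\cdot M^{-1}\rho$. Their number is therefore
$\lessapprox M^{-1}\rho^2s^{-2}\lessapprox M^9$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:block}}
Replacing $\Phi(x,\zeta)$ by $\Phi(x,\zeta)-\Phi(p,\zeta)$ does not
change $|F|$. Since $\sum|a_x|\lessapprox M^5$, it follows that $|F|$ is
Lipschitz with constant $\lessapprox R\rho M^5$. Write
$B=\{y(\zeta_j)\}$, and let $\cD_j$ be the disc about $\zeta_j$ of radius
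$r=M^{-1/4}(R\rho)^{-1}$. These discs lie in $\cD$, and they are disjoint
because $r=o(s)$. On $\cD_j$ the function $|F|$ varies by
$\lessapprox M^{5-1/4}$, so
\[
|F(\zeta_j)|^4\lessapprox r^{-2}\int_{\cD_j}|F|^4+M^{19}.
\]
Sum over $j$. By Lemma~\ref{lem:four} and $r^{-2}=M^{1/2}RM^{10}$,
\[
\sum_j|F(\zeta_j)|^4\lessapprox R\delta^2M^{20-1/2}.
\]
As $\#B\lessapprox R\delta^2$, the Cauchy--Schwarz inequality gives
$\sum_j|F(\zeta_j)|^2\lessapprox R\delta^2M^{10-1/4}$. This is the
required bound, since $M^{10}=R\rho^2$. \qed

\section{The upper bound}

\begin{proof}[Proof of Proposition~\ref{prop:off}]
Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1]$ and to
$1$ on $[2,\infty)$. Write $m=Rx$, $n=Ry$ and define
\[
T(x,y)=R^{-1}w(x-y)\,e(R\psi(x-y)),\qquad
w(\xi)=\chi(|\xi|/\tau)\,\frac{b(\xi/|\xi|)}{|\xi|}.
\]
Then $w\ll\tau^{-1}$ and $\nabla w\ll\tau^{-2}$.

\smallskip\noindent
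(i) \emph{Short distances.} By \eqref{eq:sp}, the entries of $K_L-T$
vanish for $|m-n|\le L$, are $O(|m-n|^{-1})$ for $L<|m-n|\le2\tau R$, and
are $O((\tau R)^{-2})$ otherwise. Schur's test and Lemma~\ref{lem:cap}
give
\[
\|K_L-T\|\ll\sum_{\substack{r=2^jL\le2\tau R\\ j\ge0}}
r^\ve\Bigl(\frac1r+\Bigl(\frac rR\Bigr)^{1/3}\Bigr)
+\frac{R^{1+\ve}}{(\tau R)^2}\ll L^{-1/2}+R^\ve\tau^{1/3}.
\]

\smallskip\noindent
(ii) \emph{Exceptional entries.} Let $X$ consist of the points of
$R^{-1}\vE$ that have no other point of $R^{-1}\vE$ within distance $s$.
By Lemma~\ref{lem:pairs} with $r=Rs$, only $O(R^{1+\ve}\tau^4)$ points
are left out. So $O(R^{2+\ve}\tau^4)$ entries of $T$ lie outside
$X\times X$.

Next let $(x,y)\in X\times X$ be a pair that is not good, with
$T(x,y)\ne0$. Then $t\ge\tau$ and $\nu\in\supp b$, so $|J|<\tau^{72}$. If
$x$ and $y$ move by less than $s/2$, then $\nu$ stays in $\Omega_0$ and
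$J$ changes by $O(s/\tau)=o(\tau^{72})$. These neighbourhoods in
$S^2\times S^2$ are disjoint and each has measure $\gg s^4$. By
Lemma~\ref{lem:sub} there are $O(s^{-4}\tau^{12})=O(R^2\tau^4)$ such
pairs.

Call the entries of these two kinds exceptional. Every entry of $T$ is
$O((\tau R)^{-1})$, so any collection of exceptional entries forms a
matrix of Hilbert--Schmidt norm $O(R^\ve\tau)$.

\smallskip\noindent
(iii) \emph{The remaining blocks.} Partition $X$ into $O(\rho^{-2})$ sets
$A$ of diameter at most $\rho$, and also into $O(\delta^{-2})$ sets $B$
of diameter at most $\delta$. If $A\times B$ contains no good pair, all
non-zero entries of the block $T_{AB}$ are exceptional. If it contains a
good pair $(p,q)$, then $w(x-y)=w(p-q)+O(\delta\tau^{-2})$ on the block.
Using Proposition~\ref{prop:block} for the main term and the
Hilbert--Schmidt norm for the error, we get
\[
\|T_{AB}\|^2\lessapprox(M^{-1/4}+\delta^2)\rho^2\delta^2 .
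\]
The squared norm of a block matrix is at most the sum of the squared
norms of its blocks. So these blocks together form a matrix of norm
$\lessapprox M^{-1/8}$, hence $O(M^{-1/16})$.

Altogether $\|K_L\|\ll L^{-1/2}+R^\ve\tau^{1/3}+M^{-1/16}$, which proves
the proposition.
\end{proof}

The upper bound in \eqref{eq:main} follows by taking $L=1$: each row of
$K-K_1$ has at most seven non-zero entries, all of modulus at most $1$,
so $\|K\|\le7+\|K_1\|\ll1$.

\section{The lower bound}

We follow the idea of \cite{BR} of reducing to coplanar sets of
frequencies.

\begin{lemma}\label{lem:pd}
If $\mathcal C\subset\Z^3$ is finite and lies in a plane, then the matrix
$(\widehat\mu(m-n))_{m,n\in\mathcal C}$ is positive definite.
\end{lemma}

\begin{proof}
After a translation, $\mathcal C$ lies in a plane $\Pi$ through the
origin. Suppose that $P(x)=\sum_{m\in\mathcal C}a_me(m\cdot x)$ vanishes
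on $\supp\mu$. The Gauss map is open, so there is a point where the
density of $\mu$ is positive and the normal does not lie in $\Pi$. Near
that point the orthogonal projection of the surface to $\Pi$ is a local
diffeomorphism. Since $P(x)$ depends only on the projection of $x$, it
vanishes on an open subset of $\R^3$. Hence all $a_m$ are zero.
\end{proof}

Let $L\ge1$ be a constant to be chosen, let $R$ be large in terms of $L$,
and put $L_1=R^{1/5}$. Suppose that $\vE(m,L)$ contains at least three
points. By Lemma~\ref{lem:cap} the set $\mathcal C=\vE(m,2L_1)$ is
coplanar, so it lies on the circle through these three points. By
Lemma~\ref{lem:circle} its diameter is at most $8L^3<L_1$, and therefore
its distance from the rest of $\vE$ exceeds $L_1$. Call such a set
$\mathcal C$ a cluster. Two clusters are either equal or disjoint. Let
$\vE_0$ be the set of points of $\vE$ that belong to no cluster. The
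matrix $K-K_{L_1}$ is block diagonal, with one block for $\vE_0$ and one
for each cluster.

On $\vE_0$, write $K-K_{L_1}=(K-K_L)+(K_L-K_{L_1})$. Each point of
$\vE_0$ has at most one other point within distance $L$. So $K-K_L$
splits there into blocks of size one or two, whose eigenvalues are at
least $\theta$ by \eqref{eq:gap}. By Proposition~\ref{prop:off},
$\|K_L-K_{L_1}\|\ll L^{-1/2}+R^{-c_0}$. We can thus fix $L$, depending
only on $\mu$, so that for large $R$ the eigenvalues of the block of
$\vE_0$ are at least $\theta/2$.

The block of a cluster $\mathcal C$ is the matrix in Lemma~\ref{lem:pd}.
It is unchanged by translating $\mathcal C$, and up to translation $\Z^3$
has only finitely many subsets of diameter at most $8L^3$. So the
eigenvalues of these blocks are at least some $\theta'>0$ independent
of $R$.

Finally, $\|K_{L_1}\|\to0$ as $R\to\infty$, by
Proposition~\ref{prop:off}. Hence every eigenvalue of $K$ is at least
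$\min(\theta/2,\theta')-o(1)$. This gives the lower bound in
\eqref{eq:main} and completes the proof of the Main Theorem. \qed

\end{document}
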